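\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\hyperk}{\mathbb{K}}
\newcommand{\disc}{\mathbb{D}}
\newcommand{\vecq}{\boldsymbol q}
\newcommand{\del}{\partial}
\newcommand{\zbar}{\overline{z}}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\mbox{\rule{1.2mm}{3mm}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{A Schwarz lemma and harmonic metrics in the Hitchin section\\
over non-compact hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a non-compact hyperbolic Riemann surface. Li and Mochizuki proved
that every Higgs bundle in the Hitchin section over $X$ carries a real harmonic
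metric weakly dominating the one induced by the hyperbolic metric, and that this
metric is unique when the defining differentials are bounded. We give a short
proof of both statements, and of their existence theorem for Higgs bundles with
a full filtration. The main step is a Schwarz lemma for the iterates
$e,\theta e,\theta^2e,\ldots$ of a bounded holomorphic section $e$.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(E,\theta)$ be a Higgs bundle of rank $n\geq 2$ on a Riemann surface $X$.
A Hermitian metric $h$ of $E$ is \emph{harmonic} if it solves Hitchin's equation
$F(\nabla_h)+[\theta,\theta^{*h}]=0$. For compact $X$, the existence of such a
metric is decided by stability \cite{Hit87,Sim88}. On an arbitrary open surface
no such criterion is known, and one relies on a priori estimates.

We are concerned with the Higgs bundles introduced in \cite{Hit92}. Fix a square
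root of the canonical bundle $K_X$, and put
$\hyperk_{X,n}=\bigoplus_{k=1}^nK_X^{(n+1-2k)/2}$. A coordinate $z$ gives the
frame $e_k=(dz)^{(n+1-2k)/2}$. For holomorphic differentials
$\vecq=(q_2,\ldots,q_n)$, $q_j\in H^0(X,K_X^j)$, the Higgs field
$\theta(\vecq)=f\,dz$ is defined in this frame by
\begin{equation}\label{eq:f}
 f_{k+1,k}=1,\qquad f_{k,l}=q_{l-k+1}/(dz)^{l-k+1}\quad(l>k),\qquad
 f_{k,l}=0\quad\text{otherwise}.
\end{equation}
It is self-adjoint for the symmetric pairing $C(e_k,e_l)=\delta_{k+l,n+1}$.
A metric $h$ is \emph{compatible with $C$} if the isomorphism
$\hyperk_{X,n}\simeq\hyperk_{X,n}^{\vee}$ given by $C$ is an isometry for $h$
and its dual.

\subsection{Higgs bundles in the Hitchin section}

Assume that $X$ is hyperbolic, and let $g_X$ be its complete conformal metric of
curvature $-1$. It induces a diagonal harmonic metric $h_X$ of
$(\hyperk_{X,n},\theta(\mathbf 0))$, recalled in \S\ref{sec:local}. Let $F_k$ be
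the sum of the first $k$ summands of $\hyperk_{X,n}$. Following \cite{LM23}, we
say that $h$ \emph{weakly dominates} $h_X$ if
$\det(h|_{F_k})\leq\det(h_X|_{F_k})$ for $1\leq k\leq n-1$. Our purpose is to
give a short proof of the two main theorems of Li and Mochizuki
\cite[Theorems 1.5 and 1.6]{LM23}.

\begin{thm}[\S\ref{sec:existence}]\label{thm:A}
Let $X$ be non-compact and hyperbolic. For every $\vecq$, some harmonic metric
$h$ of $(\hyperk_{X,n},\theta(\vecq))$ weakly dominates $h_X$ and is compatible
with $C$. The corresponding equivariant harmonic map
$\Phi:\widetilde X\to SL(n,\mathbb R)/SO(n)$ has energy density
$e(\Phi)\geq n^2(n^2-1)/6$, with equality when $\vecq=\mathbf 0$.
\end{thm}

Here $\widetilde X$ carries the lift of $g_X$, and the target carries the metric
given by the Killing form.

\begin{thm}[\S\ref{sec:uniqueness}]\label{thm:B}
If moreover each $|q_j|_{g_X}$ is bounded, then exactly one harmonic metric of
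$(\hyperk_{X,n},\theta(\vecq))$ weakly dominates $h_X$ and is compatible with
$C$. This metric and $h_X$ are mutually bounded.
\end{thm}

\subsection{Higgs bundles with a full filtration}\label{sec:filtration}

The existence argument works in the more general setting of
\cite[Theorem 1.9]{LM23}. Let $0=F_0\subset F_1\subset\cdots\subset F_n=E$ be
holomorphic subbundles, with $F_k$ of rank $k$ and
$\theta(F_k)\subset F_{k+1}\otimes K_X$ for $k<n$. Put $\Gr_k=F_k/F_{k-1}$, and
assume that none of the induced maps $\phi_k:\Gr_k\to\Gr_{k+1}\otimes K_X$
$(1\leq k\leq n-1)$ vanishes identically. These maps define a Higgs field
$\theta_0$ of $E_0=\bigoplus\Gr_k$. Assume that $(E_0,\theta_0)$ has a diagonal
harmonic metric $h_0$. We regard $h_0$ as a metric of $E$ by choosing a smooth
splitting of the filtration. The metrics $\det(h_0|_{F_k})$ do not depend on this
choice, and weak domination of $h_0$ is defined as above.

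\begin{thm}[\S\ref{sec:proofC}]\label{thm:C}
Let $X$ be non-compact. The harmonic metrics $h$ of $(E,\theta)$ which weakly
dominate $h_0$ and satisfy $\det h=\det h_0$ form a non-empty set, compact in
the $C^\infty_{\rm loc}$ topology.
\end{thm}

\subsection{Comparison with earlier work}

We keep the plan of \cite{LM23}, which Ma \cite{Ma24} has adapted to
$SO_0(n,n)$: solve Dirichlet problems on an exhaustion, prove domination, deduce
a $C^0$ bound, and study $\tr(h_1^{-1}h_2)$ for uniqueness. The simplification
lies in the estimates. Each comes from one Bochner formula, applied to a
suitable holomorphic section.

\begin{itemize}
\item \emph{The $C^0$ bound.} In \cite[\S3.4]{LM23} this combines a variant of
Simpson's main estimate (\cite{Sim90}, \cite[Proposition 3.12]{LM20a}) with an
induction over the entries of the Gram--Schmidt matrix of $h$. We replace both
by Lemma \ref{lem:schwarz}. For any harmonic metric the functions $|f^je|_h^2$
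satisfy a Toda-type inequality, and Ahlfors' argument \cite{Ahl38} bounds them
directly. This lemma is the main new ingredient.

\item \emph{Uniqueness.} In \cite[\S4.2--\S4.3]{LM23} the eigenvalues of
$s=h_1^{-1}h_2$ are separated into clusters, and a perturbation result for cyclic
vectors is applied. We also use a cyclic vector, but we only need that $s-s^{-1}$
is skew for $C$, while everything commuting with $f$ is symmetric. The latter
fact is classical; compare \cite{TZ59}. An explicit barrier replaces the
Omori--Yau principle.

\item \emph{Domination.} The inequality (\ref{eq:v}) and the energy bound are due
to Li \cite{Li19a}, who treated compact surfaces by maximizing over the point and
the index together. We do the same with the weights $k(n-k)$. This avoids the
maximum principle for cooperative systems quoted in \cite{LM23}.
\end{itemize}

Beyond textbook facts, the construction of $h$ uses only the solvability of the
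Dirichlet problem (Proposition \ref{prop:dirichlet}), as in \cite{LM23}. No lemma
of \cite{LM23} is assumed.

\subsection*{Organization}
General facts on harmonic metrics are collected in \S\ref{sec:prelim}. The two a
priori estimates and Theorem \ref{thm:C} are proved in \S\ref{sec:domination}.
Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:hitchin}.

\section{Preliminaries on harmonic metrics}\label{sec:prelim}

\subsection{Bochner formula}

In a coordinate $z$ we write $\triangle=\del_z\del_{\zbar}$ and $\theta=f\,dz$.
In a holomorphic frame we write $h(u,v)=v^\dagger Hu$, where $\dagger$ is the
conjugate transpose. Put $A=H^{-1}\del_zH$ and $f^*=H^{-1}f^\dagger H$. Hitchin's
equation reads
\begin{equation}\label{eq:hitchin}
 \del_{\zbar}A=[f,f^*].
\end{equation}
Its trace is $\triangle\log\det H=0$. Duals, tensor products and exterior powers
of harmonic bundles are harmonic, with $f$ acting by the Leibniz rule.

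Let $h$ be harmonic and $u$ a holomorphic section. We have
$\del_z|u|^2=h(\del_zu+Au,u)$. Differentiating again and using
(\ref{eq:hitchin}), we obtain
\begin{equation}\label{eq:bochner}
 \triangle|u|^2=|\del_zu+Au|^2+|f^*u|^2-|fu|^2.
\end{equation}
By the Cauchy--Schwarz inequality, wherever $u\neq0$,
\begin{equation}\label{eq:log}
 \triangle\log|u|^2\geq\frac{|f^*u|^2-|fu|^2}{|u|^2}.
\end{equation}

Let $h_1,h_2$ be harmonic metrics of $(E,\theta)$, and put $s=H_1^{-1}H_2$. Take
for $u$ the identity section of $\Hom\bigl((E,h_1),(E,h_2)\bigr)$. Then
$|u|^2=\tr s$, the Higgs field kills $u$, and its adjoint sends $u$ to
$f^{*h_2}-f^{*h_1}=s^{-1}[f^{*h_1},s]$. So (\ref{eq:bochner}) gives Simpson's
inequality \cite[Lemma 3.1]{Sim88}, in the Hilbert--Schmidt norm:
\begin{equation}\label{eq:simpson}
 \triangle\tr s\geq\bigl|[f,s]\,s^{-1/2}\bigr|_{h_1}^2.
\end{equation}

\subsection{Dirichlet problem}

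\begin{prop}[Donaldson]\label{prop:dirichlet}
Let $Y$ be a relatively compact domain with smooth boundary in a non-compact
Riemann surface $X$. Every smooth metric of $E|_{\del Y}$ extends uniquely to a
smooth metric of $E|_{\overline Y}$ which is harmonic on $Y$.
\end{prop}

Donaldson \cite[Theorem 1]{Don92} proves that, for a holomorphic bundle on a
compact connected K\"ahler manifold with non-empty boundary, every boundary
metric extends uniquely to a metric with $\Lambda F=0$. The proposition is its
dimensional reduction, as in \cite[\S2]{LM20b}. Namely, write $\theta=f\tau$
with $\tau$ a nowhere vanishing holomorphic $1$-form \cite{GN67}. Let $T$ be a
torus with flat coordinate $\zeta$, and apply the theorem on
$(\overline Y\times T,|\tau|^2+|d\zeta|^2)$ to the pull-back of $E$ with the
holomorphic structure $\overline\del_E+f\,d\overline\zeta$. The solution is
$T$-invariant by uniqueness, and for invariant metrics $\Lambda F=0$ is
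(\ref{eq:hitchin}).

\subsection{Convergence}

The following lemma is standard (compare \cite[\S2.2]{LM23}).

\begin{lem}\label{lem:convergence}
Let $h_i$ be harmonic metrics of $(E,\theta)$ on open sets exhausting $X$.
Suppose that they have the same determinant and are locally uniformly bounded
above. Then a subsequence converges in $C^\infty_{\rm loc}$ to a harmonic metric.
\end{lem}
\pf
We work in a local frame with $H=H_i$. All bounds are local and independent of
$i$. By Cramer's rule $H^{-1}$ is bounded, and hence so is
$\del_{\zbar}A=[f,f^*]$. Summing (\ref{eq:bochner}) over the frame gives
$|A|^2\leq c\,(\triangle\tr H+1)$. Integrating against a cut-off function, we
bound $A$ in $L^2$. The interior estimate for $\del_{\zbar}$ then bounds $A$ in
$C^{0,\alpha}$, $0<\alpha<1$. Since $\del_zH=HA$ and $H$ is Hermitian, $H$ is
bounded in $C^1$. By (\ref{eq:hitchin}) and the Schauder estimates, a
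$C^{k,\alpha}$ bound on $H$ gives a $C^{k+1,\alpha}$ bound on $A$, and hence on
$H$. We conclude by induction and the Arzel\`a--Ascoli theorem.
\hfill\qed

\section{Domination, a Schwarz lemma and existence}\label{sec:domination}

\subsection{Set-up}\label{sec:setup}

Let $X$ be non-compact, and let $(E,\theta)$ and $h_0$ be as in
\S\ref{sec:filtration}. Choose a local holomorphic frame with
$F_k=\langle e_1,\ldots,e_k\rangle$, so that $fe_k\in\phi_ke_{k+1}+F_k$. For a
metric $h$, put $D_0=1$ and
\[
 D_k(h)=|e_1\wedge\cdots\wedge e_k|_h^2,\qquad
 \gamma_k(h)=|\phi_k|^2\,\frac{D_{k-1}(h)D_{k+1}(h)}{D_k(h)^2}.
\]
In the $h$-orthonormal frame given by the Gram--Schmidt process, $f$ vanishes
below the subdiagonal, and its $(k+1,k)$ entry has squared modulus $\gamma_k(h)$.
We set
\[
 v_k=\log\frac{D_k(h)}{D_k(h_0)},\qquad
 \delta_k=v_{k-1}-2v_k+v_{k+1},\qquad r_k=k(n-k).
\]
The functions $v_k$ do not depend on the frame, and weak domination means
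$v_k\leq0$ for $1\leq k\leq n-1$. Note that
$\gamma_k(h)=\gamma_k(h_0)e^{\delta_k}$, that $r_0=r_n=0$, and that
$r_{k-1}-2r_k+r_{k+1}=-2$.

\subsection{Domination for the Dirichlet problem}

\begin{prop}\label{prop:domination}
Let $h$ be the harmonic metric on $\overline Y$ with boundary value $h_0$. Then
$\det h=\det h_0$, and $h$ weakly dominates $h_0$.
\end{prop}
\pf
The function $v_n$ is harmonic and vanishes on $\del Y$, so $v_n=0$. Let
$1\leq k\leq n-1$ and $u=e_1\wedge\cdots\wedge e_k$. The Gram--Schmidt frame shows
that $fu=au+u'$, where $a$ is a scalar, $u'\perp u$ and
$|u'|^2=\gamma_k(h)|u|^2$. Also $|f^*u|\,|u|\geq|h(u,fu)|=|a|\,|u|^2$. Hence
(\ref{eq:log}) gives $\triangle\log D_k(h)\geq-\gamma_k(h)$. For
$(E_0,\theta_0,h_0)$, the first $k$ diagonal entries of (\ref{eq:hitchin}) add up
to $\triangle\log D_k(h_0)=-\gamma_k(h_0)$. Therefore
\begin{equation}\label{eq:v}
 \triangle v_k\geq\gamma_k(h_0)\,(1-e^{\delta_k}).
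\end{equation}

Let $M$ be the maximum of $v_k/r_k$ over $\overline Y$ and $1\leq k\leq n-1$, and
suppose $M>0$. For some $k$, the set $Z=\{v_k=Mr_k\}$ is a non-empty compact
subset of $Y$. On $Z$ we have $\delta_k\leq M(r_{k-1}-2r_k+r_{k+1})<0$, so $v_k$
is subharmonic near $Z$. By the strong maximum principle $Z$ is open. This is
impossible, because $X$ is connected and non-compact.
\hfill\qed

\subsection{A Schwarz lemma}

The next lemma holds for any Higgs bundle. It involves no filtration.

\begin{lem}\label{lem:schwarz}
Let $(E,f\,dz,h)$ be a harmonic bundle of rank $n$ on a neighbourhood of
$\{|z|\leq R\}$, where $0<R\leq1$. Suppose that, on this disc, the coefficients
of the characteristic polynomial of $f$ have modulus at most $B$, and that $e$ is
a holomorphic section with $|e|_h\leq1$. Put $M_0=\max\{2n^3,\,n!\,n^2B^2\}$. Then
\[
 |f^je|_h^2\leq\frac1{j!}\left(\frac{M_0R^2}{(R^2-|z|^2)^2}\right)^{j}
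 \qquad(0\leq j\leq n-1,\ |z|<R).
\]
\end{lem}
\pf
Put $x_j=|f^je|^2$. For $j\geq1$ we have
$x_j=h(f^*f^je,f^{j-1}e)\leq|f^*f^je|\,x_{j-1}^{1/2}$. Thus, wherever
$x_j\neq0$, we have $x_{j-1}\neq0$, and (\ref{eq:log}) gives
\begin{equation}\label{eq:toda}
 \triangle\log x_j\geq\frac{x_j}{x_{j-1}}-\frac{x_{j+1}}{x_j}.
\end{equation}

Let $M$ be the maximum of $R^{-2}(R^2-|z|^2)^2(j!\,x_j)^{1/j}$ over $|z|\leq R$
and $1\leq j\leq n-1$. Suppose $M>M_0$, and put $m=MR^2/(R^2-|z|^2)^2\geq M$.
Then
\begin{equation}\label{eq:barrier}
 x_j\leq m^j/j!
\end{equation}
for $0\leq j\leq n-1$. By the Cayley--Hamilton theorem,
$x_n\leq n^2B^2m^{n-1}\leq m^n/n!$, so (\ref{eq:barrier}) holds for $j=n$ too.

By the choice of $M$, equality holds in (\ref{eq:barrier}) at some interior point
for some $1\leq j\leq n-1$. There $\log x_j-j\log m$ has a maximum. So
(\ref{eq:toda}), together with (\ref{eq:barrier}) for $j\pm1$, gives at that point
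\[
 \frac{2jm}{M}=j\,\triangle\log m\geq\triangle\log x_j\geq\frac mj-\frac m{j+1}.
\]
Hence $M\leq2j^2(j+1)<M_0$, a contradiction.
\hfill\qed

\subsection{Proof of Theorem \ref{thm:C}}\label{sec:proofC}

Exhaust $X$ by relatively compact domains $Y_i$ with smooth boundary. Let $h_i$
be either the harmonic metric on $\overline Y_i$ with boundary value $h_0$, or the
$i$-th term of a given sequence in the set under consideration. In both cases
$\det h_i=\det h_0$ and $h_i$ weakly dominates $h_0$, by Proposition
\ref{prop:domination} or by assumption. These conditions pass to limits. By Lemma
\ref{lem:convergence}, it suffices to bound the $h_i$ locally from above.

Take a closed coordinate disc $\{|z|\leq1\}$ with a frame as in
\S\ref{sec:setup}. Since $|e_1|_{h_i}\leq|e_1|_{h_0}$, Lemma \ref{lem:schwarz}
applies to a fixed multiple of $e_1$. It bounds the $h_i$-norms of
\[
 e_1,\ fe_1,\ \ldots,\ f^{n-1}e_1
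\]
on compact subsets of the open disc, uniformly for large $i$. Away from the zeros
of $\phi_1\cdots\phi_{n-1}$ these sections form a frame, so the $h_i$ are locally
uniformly bounded there. In the Hitchin section there are no zeros, and we are
done.

In general, surround a zero by a small circle containing no zero, and fix a large
$i_0$. By (\ref{eq:simpson}) the functions $\tr(H_{i_0}^{-1}H_i)$ are subharmonic.
They are uniformly bounded on the circle, and hence inside it.
\hfill\qed

\section{The Hitchin section}\label{sec:hitchin}

\subsection{Local description}\label{sec:local}

We use the frame $e_k=(dz)^{(n+1-2k)/2}$. Let $J$ be the matrix of $C$, and put
$S^\sharp=JS^tJ$ for a matrix $S$. The map $\sharp$ reverses products, and
$f^\sharp=f$ by (\ref{eq:f}). Pulling back the dual of $h$ by $C$ gives a metric
$h'$ with matrix $(H^\sharp)^{-1}$. So $h$ is compatible with $C$ if and only if
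$H^\sharp=H^{-1}$, and then $\det H=1$. If $h$ is harmonic, so is $h'$. Indeed,
replacing $H$ by $(H^\sharp)^{-1}$ applies $-\sharp$ to both sides of
(\ref{eq:hitchin}).

Write $g_X=\lambda\,(dx^2+dy^2)$, so that $|dz|^2_{g_X}=2/\lambda$ and
$\triangle\log\lambda=\lambda/2$. The diagonal metric $h_X$ is given by
\[
 |e_k|^2_{h_X}=a_k\,(2/\lambda)^{(n+1-2k)/2},
\]
where the constants $a_k>0$ are determined by $a_{k+1}/a_k=r_k/2$ and
$a_ka_{n+1-k}=1$. It is compatible with $C$, and $\gamma_k(h_X)=r_k\lambda/4$. It
is harmonic for $\theta(\mathbf 0)$, because
$\triangle\log|e_k|^2_{h_X}=(r_{k-1}-r_k)\lambda/4$. Thus we are in the setting of
\S\ref{sec:filtration}, with $\theta_0=\theta(\mathbf 0)$, $h_0=h_X$ and
$\phi_k=1$.

\subsection{Existence: proof of Theorem \ref{thm:A}}\label{sec:existence}

Let $h_i$ be the harmonic metric on $\overline Y_i$ with boundary value $h_X$.
Then $h_i'$ solves the same Dirichlet problem, so $h_i'=h_i$. By
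\S\ref{sec:proofC}, a subsequence converges to a harmonic metric $h$ which weakly
dominates $h_X$. It satisfies $h'=h$, so it is compatible with $C$.

The energy density of the associated harmonic map is
$e(\Phi)=2n\,|\theta(\vecq)|^2_{h,g_X}$; see \cite[\S5]{Li19b}. Keeping only the
subdiagonal entries of $f$ in the Gram--Schmidt frame, and then summing by parts
with $v_0=v_n=0$, we obtain
\[
 |\theta(\vecq)|^2_{h,g_X}\geq\frac2\lambda\sum_{k=1}^{n-1}\gamma_k(h)
 =\frac12\sum_{k=1}^{n-1}r_ke^{\delta_k}
 \geq\frac12\sum_{k=1}^{n-1}r_k(1+\delta_k)
 =\frac{n(n^2-1)}{12}-\sum_{k=1}^{n-1}v_k .
\]
Since $v_k\leq0$, this gives $e(\Phi)\geq n^2(n^2-1)/6$. If $\vecq=\mathbf 0$, then
$h_i=h_X$ for all $i$, so $h=h_X$ and equality holds throughout.
\hfill\qed

\subsection{Uniqueness: proof of Theorem \ref{thm:B}}\label{sec:uniqueness}

Theorem \ref{thm:B} follows from Theorem \ref{thm:A} and the next proposition.

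\begin{prop}\label{prop:unique}
Let $X$ be hyperbolic, and let each $|q_j|_{g_X}$ be bounded. Consider harmonic
metrics $h$ of $(\hyperk_{X,n},\theta(\vecq))$ such that $\det h=1$ and
$h|_{F_1}\leq b\,h_X|_{F_1}$ for some constant $b=b(h)$.
\begin{itemize}
\item[(i)] Each such metric is mutually bounded with $h_X$.
\item[(ii)] At most one of them is compatible with $C$.
\end{itemize}
\end{prop}
\pf
Passing to the universal cover, we may assume that $X$ is the unit disc $\disc$.
Given $p\in\disc$, we use as coordinate an automorphism $z$ of $\disc$ with
$z(p)=0$, and the corresponding frame $e_k$. Then $\lambda=4/(1-|z|^2)^2$, and the
matrix of $h_X$ is a function of $z$ independent of $p$. All bounds and constants
below are independent of $p$.

(i) On $\{|z|\leq1/2\}$, the entries of $f$ and the norm $|e_1|_h$ are bounded.
Lemma \ref{lem:schwarz} bounds the $h$-norms of $e_1,fe_1,\ldots,f^{n-1}e_1$ at
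$z=0$. These vectors are the columns of a unipotent upper triangular matrix with
bounded entries, whose inverse is therefore bounded. Hence $H(0)$ is bounded. So
is $H(0)^{-1}$, because $\det H=1$.

(ii) Let $h_1,h_2$ be two such metrics compatible with $C$. Put $s=H_1^{-1}H_2$
and $w=\tr s-n$. Then $s^\sharp=H_2^{-1}H_1=s^{-1}$, and in particular
$\tr s=\tr s^{-1}$. The eigenvalues $\mu_l$ of $s$ are positive, so
\[
 0\leq 2w=\sum_l(\mu_l+\mu_l^{-1}-2)\leq\sum_l(\mu_l-\mu_l^{-1})^2
 =\tr\bigl((s-s^{-1})^2\bigr).
\]
Thus it suffices to prove $w=0$.

For any matrix $f$ of the form (\ref{eq:f}), the vector $e_1$ is cyclic. So every
matrix commuting with $f$ is a polynomial in $f$, and is fixed by $\sharp$. Hence
$S\mapsto[f,S]$ is injective on the space $\{S^\sharp=-S\}$. The matrices $f(0)$
lie in a compact set of matrices of the form (\ref{eq:f}). Therefore, at $z=0$ and
in the Euclidean norm,
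\[
 |S|^2\leq c_1\,\bigl|[f,S]\bigr|^2\qquad\text{whenever }S^\sharp=-S .
\]
Take $S=s-s^{-1}$, for which $[f,S]=[f,s]+s^{-1}[f,s]s^{-1}$. By (i), the matrices
$H_1^{\pm1}$ and $s^{\pm1}$ are bounded at $z=0$. With (\ref{eq:simpson}), we
obtain at $z=0$
\[
 w\leq|S|^2\leq c_1\bigl|[f,S]\bigr|^2
 \leq c_2\bigl|[f,s]\,s^{-1/2}\bigr|^2_{h_1}\leq c_2\,\triangle w .
\]

The operator $(1-|z|^2)^2\triangle$ is invariant under automorphisms of $\disc$.
So, in one fixed coordinate, $w\leq c_2(1-|z|^2)^2\triangle w$ on all of $\disc$.
By (i), $w$ is bounded. Hence, for $\varepsilon>0$, the function
$w+\varepsilon\log(1-|z|^2)$ attains its maximum in $\disc$. At a maximum point we
have $(1-|z|^2)^2\triangle w\leq\varepsilon$, and so $w\leq c_2\varepsilon$. It
follows that $w+\varepsilon\log(1-|z|^2)\leq c_2\varepsilon$ everywhere. Letting
$\varepsilon\to0$, we obtain $w=0$.
\hfill\qed

\subsection{Compact surfaces}

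As in \cite[Theorem 1.7]{LM23}, we recover the following result of Hitchin
\cite{Hit92} and Li \cite{Li19a} without using stability.

\begin{cor}
If $X$ is compact and hyperbolic, then $(\hyperk_{X,n},\theta(\vecq))$ has exactly
one harmonic metric compatible with $C$. It weakly dominates $h_X$.
\end{cor}
\pf
The lift of $\vecq$ to $\disc$ is bounded. The metric of Theorem \ref{thm:B} on
$\disc$ is invariant under deck transformations by its uniqueness, so it descends
to $X$. By compactness, Proposition \ref{prop:unique} applies to every harmonic
metric on $X$ compatible with $C$.
\hfill\qed

\end{document}
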